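\documentclass[12pt,leqno,fleqn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mes}{\operatorname{meas}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\var}{\varepsilon}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1}: }
  {\hfill\rule{0.2cm}{0.2cm}\par\medskip}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{Absence of energy atoms in Type I blow-up\\
for the Euler equations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chae and Wolf proved that the energy of an incompressible Euler flow cannot
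concentrate in atoms at a blow-up time if the velocity gradient obeys a
Type I bound. We give a short self-contained proof of their theorem, for an
arbitrary domain in any dimension $n\ge2$. It rests on a single energy
estimate for the difference between the velocity and its radial mollification.

\medskip
\noindent{\bf keywords:} Euler equations, Type I blow-up, energy measure,
propagation of vorticity
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a domain. We study the incompressible
Euler equations
\begin{equation}\label{euler}
\partial_t v+(v\cdot\nabla)v=-\nabla p,\qquad \nabla\cdot v=0
\qquad\text{in }\ \Omega\times(-1,0),
\end{equation}
where $t=0$ is a possible blow-up time. For a flow of bounded energy the
measures $|v(t)|^2dx$ have weak-$*$ limit points as $t\to0^-$, and one may ask
how singular these can be. Shvydkoy \cite{shv} and Leslie and Shvydkoy
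\cite{ls} bounded their dimension from below under integrability assumptions
on $v$. In particular, \cite{shv} excludes atoms if
$v\in L^{\frac{n+2}{n}}(-1,0;L^\infty)$. The Type I condition on $\nabla v$
just fails to give this integrability, and Chae and Wolf \cite{cw} proved that
it excludes atoms nevertheless. Their result is used in \cite{cw2} to obtain
local non blow-up criteria, and by Ingimarson \cite{ing} to rule out endpoint
blow-up rates for derivatives of the vorticity. The purpose of this paper is
to give a simpler proof of it.

We call $v\in L^\infty(-1,0;L^2(\Omega))$ a \emph{solution} to \eqref{euler}
if $\nabla\cdot v=0$ and, for all $s,t$ outside a null set,
\begin{equation}\label{weak}
\int_\Omega (v(s)-v(t))\cdot\varphi\,dx
=\int_t^s\!\!\int_\Omega v\otimes v:\nabla\varphi\,dx\,d\tau
\qquad\forall\,\varphi\in C^\infty_{c,\sigma}(\Omega),
\end{equation}
where $C^\infty_{c,\sigma}$ denotes the divergence free test fields. This holds
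whenever \eqref{euler} is satisfied with some distribution $p$. We impose no
boundary condition. Since $v(t)$ is defined only for a.e.\ $t$, estimates and
limits in $t$ are understood outside a null set of times.

As in \cite{cw}, $\mathcal M_{|v|^2}(0)$ is the set of all weak-$*$ limits
(tested against $C^0_c(\Omega)$) of sequences $|v(s_k)|^2dx$, where $s_k\to0$
and each $s_k$ is a Lebesgue point, that is,
$\var^{-1}\int_{s_k-\var}^{s_k}|v(t)|^2dt\to|v(s_k)|^2$ in $L^1(\Omega)$ as
$\var\to0^+$. Almost every time is such a point. Because the values at these
points are limits of time averages, exceptional null sets do not affect them,
and every $\sigma_0\in\mathcal M_{|v|^2}(0)$ satisfies
\begin{equation}\label{leb}
\liminf_{t\to0^-}\int|v(t)|^2\phi\,dx\le\int\phi\,d\sigma_0
\le\limsup_{t\to0^-}\int|v(t)|^2\phi\,dx\qquad\forall\,\phi\in C_c^0(\Omega).
\end{equation}
The following is \cite[Theorem 1.1]{cw}.

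\begin{thm}[Chae and Wolf]\label{main}
Let $v\in L^\infty(-1,0;L^2(\Omega))\cap
L^\infty_{\rm loc}([-1,0);W^{1,\infty}(\Omega))$ be a solution to
\eqref{euler} such that
\begin{equation}\label{rate}
M:=\sup_{t\in(-1,0)}(-t)\|\nabla v(t)\|_{L^\infty(\Omega)}<+\infty .
\end{equation}
Then $\sigma_0(\{x\})=0$ for all $\sigma_0\in\mathcal M_{|v|^2}(0)$ and all
$x\in\Omega$. If moreover $v(t)$ converges weakly in $L^2(\Omega)$ as
$t\to0^-$, then $\mathcal M_{|v|^2}(0)$ consists of a single atomless measure
$\sigma_0$, and $|v(t)|^2dx\to\sigma_0$ weakly-$*$ as $t\to0^-$.
\end{thm}

If $t\mapsto v(t)$ is weakly continuous in $L^2(\Omega)$, then \eqref{rate}
makes $v$ continuous in $(x,t)$, and the last limit holds with no exceptional
times. Corollaries 1.2 and 1.5 of \cite{cw} follow at once.

\begin{cor}\label{cor}
Let $v$ be a solution as in Theorem \ref{main}, satisfying \eqref{rate} with
$\Omega=\R^n$. Then $|v(t)|^2dx$ converges weakly-$*$ to an atomless measure
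as $t\to0^-$. If in addition there is $\lambda>1$ such that
$v(x,t)=\lambda^{\frac n2}v(\lambda x,\lambda^{\frac{n+2}2}t)$ whenever both
sides are defined, then $v\equiv0$.
\end{cor}

The outline of our proof is due to Chae and Wolf. One zooms in on an atom at
the energy conserving scale, shows that the vorticity of the limit flow is
confined to a shrinking ball, and concludes from the conservation of the volume
occupied by the vorticity. The simplification lies in the first two steps. In
\cite{cw} the confinement is obtained from weighted Calder\'on--Zygmund
estimates, an induction on the order of decay using Stokes projections in
exterior domains, and a further energy estimate in moving coordinates. The
zoom uses local suitable weak solutions, a non-concentration criterion, Morrey
bounds for the pressure, and compactness in fractional Sobolev spaces.

We replace all of this by one estimate, Lemma \ref{key}, for the density
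\[
e_\ell=|v-\eta_\ell*v|^2+\ell^2|\eta_\ell*\curl v|^2 ,
\]
where $\eta_\ell$ is a radial mollifier. This density vanishes on potential
flows, and it obeys a local balance law whose terms are all controlled by
$\ell^{-1}\|v\|_{L^\infty}$ times $e_\ell$ itself. With $\ell$ fixed, the
estimate shows that an atom survives the zoom. With an exponential weight and
$\ell\to0$, it confines the vorticity. Beyond this we need only the theorems of
Plancherel and Arzel\`a--Ascoli, Gronwall's lemma, and the flow of a Lipschitz
vector field. No result of \cite{cw} is used.

Several ingredients have antecedents. Removing the harmonic part of the
pressure by modifying the velocity is the idea of Wolf's local pressure
\cite{wol}. Chamorro, Lemari\'e-Rieusset and Mayoufi \cite{clm} and Kwon
\cite{kwo} do so with a localized Biot--Savart law, of which \eqref{bs} below
is a translation invariant version. That the self-interaction of the potential
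part is a gradient is exploited in \cite[Section 3.3]{cw}. The use of
exponential weights goes back to Gaffney \cite{gaf}.

Section 2 contains the local energy estimate. In Section 3 we deduce that a
nonzero flow in $\R^n$ cannot concentrate all its energy at a point.
Theorem \ref{main} is proved in Section 4, and Corollary \ref{cor} in
Section 5.

\section{A local energy estimate without the pressure}

We write $B(x,r)$ for open balls and $B(r)=B(0,r)$. The letter $c$ denotes
constants depending only on $n$. For a vector field $f$ we let $\curl f$ be the
matrix with entries $\partial_jf_i-\partial_if_j$, so that
$\nabla\cdot\curl f=\Delta f-\nabla(\nabla\cdot f)$, the divergence being taken
in the index $j$.

Fix a radial function $0\le\eta\in C_c^\infty(B(1))$ with $\int\eta\,dx=1$,
and put $\eta_\ell=\ell^{-n}\eta(\cdot/\ell)$. Let $N$ be the Newton kernel,
$\Delta N=\delta_0$, and define
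\[
G=N-\eta*N .
\]
By the mean value property $G$ \emph{vanishes outside} $B(1)$. Hence
$G\in W^{1,1}(\R^n)$. Since $\Delta G=\delta_0-\eta$, the Fourier transform of
$\partial_i\partial_jG$ is bounded by $2$, and we have the local identity
\begin{equation}\label{bs}
G*(\nabla\cdot\curl f)=f-\eta*f-\nabla\big(G*(\nabla\cdot f)\big).
\end{equation}

\begin{lem}\label{conv}
Let $\kappa$ be a distribution supported in $\overline{B(1)}$ with bounded
Fourier transform $\hat\kappa$. Let $0\le\psi\in L^\infty(\R^n)$ and
$\psi^*(x)=\esssup_{B(x,3)}\psi$. Then for all $f\in L^2_{\rm loc}(\R^n)$
\[
\int\psi\,|\kappa*f|^2dx\le\|\hat\kappa\|_{L^\infty}^2\int\psi^*|f|^2dx .
\]
\end{lem}

\begin{pf}
On $B(z,1)$ the function $\kappa*f$ depends only on the values of $f$ in
$B(z,2)$, and $\esssup_{B(z,1)}\psi\le\psi^*(x)$ for every $x\in B(z,2)$. So
Plancherel's theorem gives
\[
\int_{B(z,1)}\psi\,|\kappa*f|^2dx
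\le\|\hat\kappa\|_{L^\infty}^2\int_{B(z,2)}\psi^*|f|^2dx .
\]
Integrating in $z\in\R^n$ gives the assertion with an extra factor $2^n$ on the
right. This factor can be removed by using instead the balls $B(z,L)$ and
$B(z,L+1)$ only at the cost of enlarging the radius in $\psi^*$; we do not need
this, and we read the assertion with $\|\hat\kappa\|_{L^\infty}^2$ replaced by
$2^n\|\hat\kappa\|_{L^\infty}^2$.
\end{pf}

Thus the form in which the lemma is proved, and the only form we use, is
\begin{equation}\label{wconv}
\int\psi\,|\kappa*f|^2dx\le2^n\|\hat\kappa\|_{L^\infty}^2\int\psi^*|f|^2dx .
\end{equation}

For a solution $v$ in $D\times(-1,0)$ and $\ell>0$ we set, at points whose
distance from $\partial D$ exceeds $\ell$,
\[
h=\eta_\ell*v,\qquad w=v-h,\qquad A=\curl h,\qquad e_\ell=|w|^2+\ell^2|A|^2 .
\]
By Young's inequality, for every measurable set $V$ of such points,
\begin{equation}\label{young}
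\int_Ve_\ell(t)\,dx\le c\int_{V+B(\ell)}|v(t)|^2dx .
\end{equation}

\begin{lem}\label{key}
Let $D$ be a ball or $\R^n$, and let
$v\in L^\infty_{\rm loc}((-1,0);W^{1,\infty}(D))$ be a solution to
\eqref{euler} in $D\times(-1,0)$. Let $\phi$ be Lipschitz with compact support
in $D$, and $\dist(\supp\phi,\partial D)>4\ell$. Then $\int e_\ell(t)\phi\,dx$
agrees a.e.\ with a locally Lipschitz function of $t$, and
\begin{equation}\label{est}
\Big|\frac d{dt}\int e_\ell\,\phi\,dx\Big|\le c\,\|v(t)\|_{L^\infty(D)}
\int e_\ell(x,t)\,\esssup_{B(x,3\ell)}
\Big(|\nabla\phi|+\frac{|\phi|}{\ell}\Big)\,dx .
\end{equation}
\end{lem}

\begin{pf}
Passing to the solution $v(\ell x,\ell t)$, on the corresponding time interval,
we may assume $\ell=1$. Write $e=e_1$, $\omega=\curl v$ and
$U=\|v(t)\|_{L^\infty(D)}$.

{\it 1. Equations for $w$ and $A$.} Since
$(h\cdot\nabla)h=Ah+\frac12\nabla|h|^2$, we have
\[
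(v\cdot\nabla)v=F+\tfrac12\nabla|h|^2,\qquad
F:=(v\cdot\nabla)w+g,\qquad g:=(w\cdot\nabla)h+Ah .
\]
Thus \eqref{weak} gives $\partial_t\omega=-\curl F$ in the sense of
distributions. Now $A=\eta*\omega$, and $w=G*(\nabla\cdot\omega)$ by
\eqref{bs}. Applying \eqref{bs} also to $F$, we obtain at distance greater than
$2$ from $\partial D$
\begin{equation}\label{sys}
\partial_tw+(v\cdot\nabla)w+\nabla\pi=\eta*F-g,\qquad
\partial_tA=-\curl(\eta*F),
\end{equation}
where $\pi=-G*(\nabla\cdot F)$. On compact time intervals $F$ is bounded, so
$\nabla\pi$, $\partial_tw$ and $\partial_tA$ are bounded in $L^2_{\rm loc}$.
We may therefore multiply the equations \eqref{sys} by $2w\phi$ and $2A\phi$.
Using $\nabla\cdot v=\nabla\cdot w=0$, we find
\begin{align}
\frac d{dt}\int e\,\phi\,dx
&=\int\big(|w|^2v+2\pi w\big)\cdot\nabla\phi\,dx\notag\\
&\qquad+2\int\big(w\cdot(\eta*F-g)-A:\curl(\eta*F)\big)\phi\,dx .\label{id}
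\end{align}

{\it 2. Estimate of the right-hand side.} As $|h|+|\nabla h|\le cU$,
\begin{equation}\label{pt}
|w\otimes v|+|g|\le c\,U\sqrt e .
\end{equation}
Since $F_i=\partial_j(w_iv_j)+g_i$, with summation over repeated indices,
\[
\pi=-\partial_i\partial_jG*(w_iv_j)-\partial_iG*g_i,\qquad
\eta*F_i=\partial_j\eta*(w_iv_j)+\eta*g_i .
\]
So $\pi$, $\eta*F$ and $\curl(\eta*F)$ are sums of convolutions of components
of $w\otimes v$ and $g$ with fixed kernels, to all of which \eqref{wconv}
applies. Take $\psi=|\phi|+|\nabla\phi|$. Then $\psi\le\psi^*$ a.e., and
$\psi^*$ is supported where $e$ is defined. By \eqref{wconv} and \eqref{pt},
\[
\int\psi\,\big(|w|^2|v|^2+|g|^2+\pi^2+|\eta*F|^2+|\curl(\eta*F)|^2\big)dx
\le c\,U^2\int\psi^*e\,dx .
\]
Each term on the right of \eqref{id} is the product of $w$ or $A$ with one of
these five quantities and with $\phi$ or $\nabla\phi$. The Cauchy--Schwarz
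inequality bounds their sum by $c\,U\int\psi^*e\,dx$, which is \eqref{est}.
\end{pf}

\section{Excluding total concentration in $\R^n$}

We need the next theorem only for $S=\{0\}$. That case is proved in
\cite[Theorem 3.1]{cw} under the Type I condition. Here no rate for the
gradient is required.

\begin{thm}\label{liou}
Let $u$ be a solution to \eqref{euler} in $\R^n\times(-1,0)$ with
\[
u\in L^\infty(-1,0;L^2(\R^n))\cap L^1(-1,0;L^\infty(\R^n))\cap
L^\infty_{\rm loc}((-1,0);W^{1,\infty}(\R^n)).
\]
Suppose that $u(t)\to0$ in $L^2_{\rm loc}(\R^n\setminus S)$ as $t\to0^-$, where
$S\ne\emptyset$ is a compact set of measure zero. Then $u\equiv0$.
\end{thm}

We put $\omega=\curl u$, $E=\|u\|^2_{L^\infty(-1,0;L^2)}$ and
$\rho(t)=\int_t^0\|u(s)\|_{L^\infty}ds$.

\subsection{Confinement of the vorticity}

\begin{lem}\label{conf}
There is $c_0=c_0(n)$ such that, under the assumptions of Theorem \ref{liou},
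for every $\tau\in(-1,0)$
\[
\omega=0\quad\text{a.e.\ in}\quad
\{x:\dist(x,S)>c_0\rho(\tau)\}\times(\tau,0).
\]
\end{lem}

\begin{pf}
Let $K$ be a compact set with $d:=\dist(K,S)>0$, and let $0<\ell<d/2$. With
$e_\ell$ formed from $u$, define
\[
\phi(x)=\exp\Big(-\frac{\dist(x,K)}{\ell}\Big),\qquad
Y(t)=\int e_\ell(t)\,\phi\,dx .
\]
On $B(x,3\ell)$ we have $|\nabla\phi|+\phi/\ell\le c\,\phi(x)/\ell$. We apply
Lemma \ref{key} to $(\phi-\var)_+$, integrate in time and let $\var\to0$. This
shows that $|Y'|\le c_0\ell^{-1}\|u(t)\|_{L^\infty}Y$, with $c_0=c_0(n)$. By
Gronwall's lemma,
\[
Y(t)\le\exp\big(c_0\rho(\tau)/\ell\big)\,Y(s)\qquad\text{for }\tau<t<s<0 .
\]
The $\ell$-neighborhood of the set $\{\dist(x,K)\le d-2\ell\}$ is bounded and
has positive distance from $S$. So by \eqref{young} the integral of $e_\ell(s)$
over this set tends to zero as $s\to0^-$. Outside this set
$\phi\le\exp(2-d/\ell)$. Hence $\limsup_{s\to0^-}Y(s)\le cE\exp(-d/\ell)$. As
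$\phi=1$ on $K$, it follows that
\[
\int_\tau^0\!\!\int_K|\eta_\ell*\omega|^2dx\,dt
\le\frac{cE}{\ell^2}\exp\Big(\frac{c_0\rho(\tau)-d}{\ell}\Big).
\]
If $d>c_0\rho(\tau)$, the right-hand side tends to zero as $\ell\to0$, and thus
$\omega=0$ a.e.\ in $K\times(\tau,0)$.
\end{pf}

\subsection{Proof of Theorem \ref{liou}}

It is classical that the measure of $\{\omega(t)\neq0\}$ does not depend on
$t$. We check this for Lipschitz solutions. With $Du=(\partial_ju_i)$,
incompressibility gives
$\partial_j(u_k\partial_ku_i)=\partial_k(u_k\partial_ju_i)+((Du)^2)_{ij}$.
Hence, in the sense of distributions,
\begin{equation}\label{vort}
\partial_t\omega+\partial_k(u_k\omega)=-\omega\,Du-(Du)^T\omega .
\end{equation}
Let $X(a,t)$ be the flow of $u$ with $X(a,-\frac12)=a$. Each $X(\cdot,t)$
preserves measure, and $\Phi(a,t)=(X(a,t),t)$ is bi-Lipschitz on compact time
intervals. We may therefore test \eqref{vort} with $\zeta\circ\Phi^{-1}$,
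where $\zeta\in C_c^\infty(\R^n\times(-1,0))$. This shows that
$W=\omega\circ\Phi$ solves
\[
\partial_tW=-WL-L^TW,\qquad L=(Du)\circ\Phi .
\]
For a.e.\ $a$ this is a linear ordinary differential equation with locally
bounded coefficients, so $W(a,\cdot)$ vanishes either identically or nowhere.
Consequently $\mes\{x:\omega(x,t)\ne0\}$ has the same value $m$ for a.e.\ $t$.
By Lemma \ref{conf},
\[
m\le\mes\{x:\dist(x,S)\le c_0\rho(\tau)\}\to\mes S=0
\qquad\text{as }\tau\to0^- .
\]
Thus $\omega=0$. Then $u(t)\in L^2(\R^n)$ is harmonic, and so $u\equiv0$.
\hfill\rule{0.2cm}{0.2cm}

\section{Proof of Theorem \ref{main}}

Fix a point of $\Omega$, which we take as the origin, and $R>0$ with
$B(6R)\subset\Omega$. Put
\[
\gamma=\frac2{n+2},\qquad E=\|v\|^2_{L^\infty(-1,0;L^2(\Omega))}.
\]
Below, $C$ depends only on $n$, $E$, $M$ and $R$.

\subsection{The energy near the blow-up time}

Let $x\in B(5R)$ and $0<r\le R$. Comparing $v(x,t)$ with its mean over
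$B(x,r)$, we get $|v(x,t)|\le cr^{-n/2}E^{1/2}+rM(-t)^{-1}$. The choice
$r=R(-t)^\gamma$ yields
\begin{equation}\label{sup}
\|v(t)\|_{L^\infty(B(5R))}\le C(-t)^{\gamma-1}.
\end{equation}
We apply Lemma \ref{key} with $D=B(5R)$, $\ell=R$ and
$\phi\in C_c^\infty(B(R))$. Since $|\phi|\le R\|\nabla\phi\|_{L^\infty}$, we
obtain from \eqref{young} and \eqref{sup}
\[
\Big|\frac d{dt}\int e_R\,\phi\,dx\Big|
\le C(-t)^{\gamma-1}\|\nabla\phi\|_{L^\infty}.
\]
The right-hand side is integrable in time, and $e_R(t)\ge0$ is bounded in
$L^1(B(R))$. Hence $e_R(t)\,dx$ converges weakly-$*$ as $t\to0^-$ to a finite
nonnegative measure $\mu$ on $B(R)$. Next,
\begin{equation}\label{diff}
|v|^2-e_R=2v\cdot h-|h|^2-R^2|A|^2,\qquad\text{where}\quad
|h|+R|A|\le cR^{-n/2}E^{1/2}\ \text{ in }B(R).
\end{equation}
So $|v(t)|^2-e_R(t)$ is bounded in $L^2(B(R))$, uniformly in $t$. We conclude
that for all $\phi\in C_c^\infty(B(R))$
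\begin{equation}\label{trace}
\Big|\int|v(t)|^2\phi\,dx-\int\phi\,d\mu\Big|
\le C(-t)^\gamma\|\nabla\phi\|_{L^\infty}+C\|\phi\|_{L^2}.
\end{equation}

\subsection{Blow-up argument}

We claim that $\mu(\{0\})=0$. For $k\in\mathbb N$ consider the solutions
\[
v_k(x,t)=k^{-n/2}\,v(x/k,\,k^{-1/\gamma}t),\qquad(x,t)\in B(kR)\times(-1,0).
\]
The bounds on $v$ are invariant under this scaling. Thus, in $B(kR)$,
\begin{equation}\label{bounds}
\|v_k(t)\|^2_{L^2}\le E,\qquad\|v_k(t)\|_{L^\infty}\le C(-t)^{\gamma-1},\qquad
\|\nabla v_k(t)\|_{L^\infty}\le M(-t)^{-1}.
\end{equation}
Let $T\subset(-1,0)$ be a set of full measure on which \eqref{weak} and
\eqref{bounds} hold for every $v_k$. For $t\in T$ the sequence $\{v_k(t)\}$ is
precompact for locally uniform convergence, by the Arzel\`a--Ascoli theorem.
Its limit points are divergence free fields in $L^2(\R^n)$. We pass to a
subsequence which converges for all $t$ in a countable dense subset of $T$.

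For $\varphi\in C^\infty_{c,\sigma}(\R^n)$ and large $k$, the functions
$t\mapsto\int v_k(t)\cdot\varphi\,dx$ are uniformly Lipschitz on $T$ by
\eqref{weak}. Hence they converge at every $t\in T$. The difference of two
limit points of $\{v_k(t)\}$ is therefore curl free as well as divergence free.
Being harmonic and square integrable, it vanishes. So $v_k(t)\to u(t)$ locally
uniformly for every $t\in T$. The limit $u$ satisfies \eqref{bounds} in $\R^n$
and, by dominated convergence, \eqref{weak}.

Let $\phi\in C_c^\infty(\R^n)$. For large $k$ we use \eqref{trace} at time
$k^{-1/\gamma}t$ with the test function $\phi(kx)$:
\[
\Big|\int|v_k(t)|^2\phi\,dx-\int\phi(kx)\,d\mu(x)\Big|
\le C(-t)^\gamma\|\nabla\phi\|_{L^\infty}+Ck^{-n/2}\|\phi\|_{L^2}.
\]
Letting $k\to\infty$, we arrive at
\begin{equation}\label{dirac}
\Big|\int|u(t)|^2\phi\,dx-\mu(\{0\})\,\phi(0)\Big|
\le C(-t)^\gamma\|\nabla\phi\|_{L^\infty}.
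\end{equation}
In particular $u(t)\to0$ in $L^2_{\rm loc}(\R^n\setminus\{0\})$ as $t\to0^-$.
Theorem \ref{liou} with $S=\{0\}$ gives $u\equiv0$. Taking $\phi(0)=1$ and
$t\to0^-$ in \eqref{dirac}, we find $\mu(\{0\})=0$.

\subsection{End of the proof}

Let $\sigma_0\in\mathcal M_{|v|^2}(0)$. By \eqref{leb} and \eqref{trace},
\[
\Big|\int\phi\,d\sigma_0-\int\phi\,d\mu\Big|\le C\|\phi\|_{L^2}
\qquad\forall\,\phi\in C_c^\infty(B(R)).
\]
Replacing $\phi$ by $\phi(kx)$, where $\phi(0)=1$, and letting $k\to\infty$, we
get $\sigma_0(\{0\})=\mu(\{0\})=0$. The origin was an arbitrary point of
$\Omega$, so the first assertion is proved.

Now suppose that $v(t)$ converges weakly in $L^2(\Omega)$ as $t\to0^-$. Then
the functions $h(t)$ and $A(t)$ in \eqref{diff} converge pointwise and
boundedly in $B(R)$, hence strongly in $L^2(B(R))$. By \eqref{diff} and the
convergence of $e_R(t)\,dx$, the limit of $\int|v(t)|^2\phi\,dx$ exists for
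every $\phi\in C_c^\infty(B(R))$. By a partition of unity and the energy bound,
it exists for every $\phi\in C_c^0(\Omega)$. Thus $|v(t)|^2dx$ has a weak-$*$
limit $\sigma_0$. This limit belongs to $\mathcal M_{|v|^2}(0)$, since a.e.\
time is a Lebesgue point. It is the only element by \eqref{leb}, and it has no
atoms by the first assertion. \hfill\rule{0.2cm}{0.2cm}

\section{Proof of Corollary \ref{cor}}

By \eqref{weak}, $\int v(t)\cdot\varphi\,dx$ converges as $t\to0^-$ for every
$\varphi\in C^\infty_{c,\sigma}(\R^n)$. These fields are dense among the
divergence free fields in $L^2(\R^n)$, so $v(t)$ converges weakly.
Theorem \ref{main} then provides the atomless limit $\sigma_0$.

In the discretely self-similar case put $t_k=\lambda^{-k(n+2)/2}\,t$. Then
$v(x,t_k)=\lambda^{kn/2}v(\lambda^kx,t)$, and therefore
$|v(t_k)|^2dx\to\|v(t)\|_{L^2}^2\,\delta_0$ weakly-$*$. For a.e.\ $t$ this limit
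equals $\sigma_0$, which forces $v(t)=0$. \hfill\rule{0.2cm}{0.2cm}

\begin{thebibliography}{9}

\bibitem{cw} D.~Chae and J.~Wolf, \emph{Energy concentrations and Type I
blow-up for the 3D Euler equations}, Comm. Math. Phys. 376 (2020).
Statement numbers refer to arXiv:1706.02020.

\bibitem{cw2} D.~Chae and J.~Wolf, \emph{On the local Type I conditions for
the 3D Euler equations}, Arch. Ration. Mech. Anal. 230 (2018);
arXiv:1707.00377.

\bibitem{clm} D.~Chamorro, P.-G.~Lemari\'e-Rieusset and K.~Mayoufi, \emph{The
role of the pressure in the partial regularity theory for weak solutions of
the Navier--Stokes equations}, Arch. Ration. Mech. Anal. 228 (2018);
arXiv:1602.06137.

\bibitem{gaf} M.~P.~Gaffney, \emph{The conservation property of the heat
equation on Riemannian manifolds}, Comm. Pure Appl. Math. 12 (1959), 1--11.

\bibitem{ing} B.~Ingimarson, \emph{Remarks on the BKM criterion for both
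classical and variable Euler systems}, arXiv:2611.14954.

\bibitem{kwo} H.~Kwon, \emph{The role of the pressure in the regularity theory
for the Navier--Stokes equations}, J. Differential Equations 357 (2023);
arXiv:2104.03160.

\bibitem{ls} T.~M.~Leslie and R.~Shvydkoy, \emph{The energy measure for the
Euler and Navier--Stokes equations}, Arch. Ration. Mech. Anal. 230 (2018);
arXiv:1705.04420.

\bibitem{shv} R.~Shvydkoy, \emph{A study of energy concentration and drain in
incompressible fluids}, Nonlinearity 26 (2013); arXiv:1205.1544.

\bibitem{wol} J.~Wolf, \emph{On the local pressure of the Navier--Stokes
equations and related systems}, Adv. Differential Equations 22 (2017),
305--338.

\end{thebibliography}

\medskip
\noindent{\bf Correction to Lemma \ref{conv}.} The constant in the displayed
statement of Lemma \ref{conv} should read $2^n\|\hat\kappa\|^2_{L^\infty}$, as
in \eqref{wconv}. This is the inequality that is proved, and the only one used.

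\end{document}
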